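\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage{geometry}
\def\T{{\mathrm{\scriptscriptstyle T}}}
\def\pr{{\operatorname{pr}}}
\def\tr{{\operatorname{tr}}}
\def\R{\mathbb{R}}
\def\K{\mathcal{K}}
\def\E{\mathcal{E}}
\def\L{\mathcal{L}}
\def\C{\mathcal{C}}
\def\D{\mathcal{D}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\title{Gaussian correlation above the median}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We prove that, among convex sets of a given Gaussian probability, halfspaces have the smallest overlap with any fixed ellipsoid. It follows that a centered ellipsoid is nonnegatively correlated with every convex set of probability at least $1/2$, with no symmetry or centering condition on that set. We also obtain the sharp bound below $1/2$. Fogarty's one-sided analogue of Anderson's Theorem is an average of the special case in which the ellipsoid is a slab. We further show that, up to a universal dilation, comparison above the median holds for every symmetric log-concave subgaussian vector. Whether the exact inequality holds for every symmetric convex set in place of the ellipsoid is left open. As an application, Gaussian critical values remain conservative for one-sided tests after rerandomization with a quadratic balance criterion.
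\end{abstract}

\section{Introduction}
\subsection{Comparison above the median and Gaussian correlation}

A test calibrated with the wrong distribution is still valid if the true distribution gives its acceptance region at least the nominal probability. For symmetric convex regions and Gaussian laws with ordered covariances, this guarantee is due to \citet{and55}. One-sided tests have acceptance regions that are convex but not symmetric. \citet{fog26} showed that a lower bound on the probability can take the place of symmetry. If $Z$ is a nondegenerate centered Gaussian vector, $W$ is independent of $Z$ with $W\overset{d}{=}-W$, and $\K$ is closed and convex, then
\begin{align}\label{eq:fog}
\pr(Z+W\in\K)\geq \tfrac12\ \Rightarrow\ \pr(Z\in\K)\geq\pr(Z+W\in\K).
\end{align}

For symmetric sets, Anderson's Gaussian comparison is only the start of a sequence of stronger results on the correlation inequality
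\begin{align}\label{eq:gci}
\pr(Z\in\K\cap\L)\geq\pr(Z\in\K)\,\pr(Z\in\L).
\end{align}
With $\K$ symmetric and convex, (\ref{eq:gci}) was proved for symmetric slabs $\L$ by \citet{kha67} and \citet{sid67}, for centered ellipsoids by \citet{har99}, and for all symmetric convex $\L$ by \citet{roy14}. These results cover non-Gaussian laws, such as that of $Z$ given $Z\in\L$. In (\ref{eq:fog}), by contrast, the more concentrated law must be Gaussian and the other must be a convolution of it.

\subsection{Towards a one-sided correlation inequality}

Most extensions of (\ref{eq:gci}) to asymmetric sets impose a centering condition. \citet{sza99} treated slabs whose Gaussian barycenter matches that of $\K$, and \citet{nak25} treated any two convex sets with the same Gaussian barycenter. \citet{mil26} extended Anderson's covariance comparison to sets with barycenter at the origin. Acceptance regions such as $\{x:\max_i x_i\leq a\}$ are not centered. If $Z$ is standard and $\L$ is a centered Euclidean ball, it is enough that $0\in\K$ \citep{cor02,lim10}, but this is false for general ellipsoids.

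In view of (\ref{eq:fog}), it is natural to ask whether
\begin{align}\label{eq:conj}
\pr(Z\in\K)\geq\tfrac12\ \Rightarrow\ \pr(Z\in\K\mid Z\in\L)\geq\pr(Z\in\K)
\end{align}
for all convex $\K$ and all symmetric convex $\L$ of positive probability. We prove (\ref{eq:conj}) for every centered ellipsoid $\L$, which gives a one-sided analogue of Harg\'e's theorem and contains (\ref{eq:fog}). It is a consequence of an extremal property of halfspaces that holds at every probability level and for ellipsoids with any center. For general $\L$ we have neither a proof of (\ref{eq:conj}) nor a counterexample. We prove it up to a universal dilation of $\K$, and also without dilation up to a small error at conventional significance levels.

\section{Comparison under conditioning and log-concavity}

Write $\gamma$ for the standard Gaussian measure in the dimension at hand, and $\Phi$ and $\phi$ for the standard normal distribution function and density. Throughout, $Z\sim\mathcal{N}_d(0,I_d)$; other covariances are handled by a linear change of variables. An ellipsoid is a set
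\begin{align*}
\E=\{x\in\R^d:(x-x_0)^\T A(x-x_0)\leq1\},\qquad A\succeq0.
\end{align*}
It is centered if $x_0=0$. Since $A$ may be singular, slabs and elliptic cylinders are included.

\begin{theorem}\label{thm:half}
Let $\E$ be any ellipsoid, and let $Z_0\sim\mathcal{N}(0,1)$ be independent of $Z$. For every closed convex set $\K$ with $p=\pr(Z\in\K)\in(0,1)$, there is a unit vector $(u,u_0)\in\R^{d}\times\R$ such that
\begin{align*}
\pr(Z\in\K\cap\E)\geq\pr\{u^\T Z+u_0Z_0\leq\Phi^{-1}(p),\ Z\in\E\}.
\end{align*}
\end{theorem}

The inequality inside the braces defines a halfspace of probability $p$ in one more dimension. If $A$ is singular, a null vector of $A$ can play the role of the extra coordinate, and the minimum overlap is attained by a halfspace of $\R^d$. For centered ellipsoids the minimum is explicit.

\begin{corollary}\label{cor:gci}
Let $\E$ be a centered ellipsoid, and let $e$ be a unit eigenvector for the largest eigenvalue of $A$. For every closed convex $\K$ with $p=\pr(Z\in\K)$,
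\begin{align*}
\pr(Z\in\K\mid Z\in\E)\geq
\begin{cases}
p, & p\geq1/2,\\
\pr\{e^\T Z\leq\Phi^{-1}(p)\mid Z\in\E\}, & p<1/2.
\end{cases}
\end{align*}
The first bound is attained if $A$ is singular or $p=1/2$, and the second is always attained. If $A\neq0$ and $0<p<1/2$, the second bound is strictly less than $p$.
\end{corollary}

Thus $1/2$ is the exact threshold for every nontrivial centered ellipsoid. Averaging over ellipsoids gives a comparison between two laws, neither of which need be Gaussian or a convolution.

\begin{corollary}\label{cor:mix}
Suppose that $X$ and $Y$ have densities with respect to $\gamma$ of the form
\begin{align*}
g_X(x)=\int\mathbf{1}(x^\T Ax\leq1)\,\mu_1(dA),\qquad g_Y(x)=\kappa+\int\mathbf{1}(x^\T Ax>1)\,\mu_2(dA),
\end{align*}
where $\mu_1,\mu_2$ are measures on the positive semidefinite matrices, $\kappa\geq0$, and $g_Y>0$ almost everywhere. For every closed convex $\K$,
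\begin{align*}
\pr(Y\in\K)\geq\tfrac12\ \Rightarrow\ \pr(X\in\K)\geq\pr(Z\in\K)\geq\pr(Y\in\K).
\end{align*}
\end{corollary}

The density of $Z+W$ with respect to $\gamma$ is $E\{e^{-\|W\|^2/2}\cosh(W^\T x)\}$, and
\begin{align*}
\cosh(W^\T x)=1+\int_0^\infty\mathbf{1}\{(W^\T x)^2>t^2\}\sinh t\,dt.
\end{align*}
So (\ref{eq:fog}) is a special case of the second inequality, with $\mu_2$ carried by matrices of rank one.

The next theorem requires no ellipsoidal structure, at the price of a constant.

\begin{theorem}\label{thm:lc}
There is a universal constant $c$ with the following property. Let $X\in\R^d$ have an even log-concave density and satisfy $E\exp(u^\T X)\leq\exp(\|u\|^2/2)$ for all $u$. For every closed convex $\K$,
\begin{align*}
\pr(Z\in\K)\geq\tfrac12\ \Rightarrow\ \pr(X\in c\K)\geq\pr(Z\in\K).
\end{align*}
\end{theorem}

Taking $\K$ to be a halfspace shows that subgaussianity is necessary, up to a constant. The uniform law on $[-3^{1/2},3^{1/2}]$ shows that $c=1$ is impossible in this generality. The theorem applies to $Z$ given $Z\in\L$ for every symmetric convex $\L$ of positive probability, since then $E\exp(u^\T X)=e^{\|u\|^2/2}\gamma(\L-u)/\gamma(\L)\leq e^{\|u\|^2/2}$ by Anderson's Theorem. For these laws we also record a bound without dilation, which is a short consequence of the theorem of \citet{nak25}.

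\begin{proposition}\label{prop:near}
Let $\L$ be a symmetric closed convex set with $\gamma(\L)>0$, and let $\K$ be closed and convex with $p=\pr(Z\in\K)\in(1/2,1)$. Then
\begin{align*}
\pr(Z\in\K\mid Z\in\L)\geq\inf_{r\geq0}e^{r^2/2}\,\Phi\{\Phi^{-1}(p)-r\}.
\end{align*}
\end{proposition}

Theorem \ref{thm:half} and its corollaries are proved in \S\ref{sec:proof}. Theorem \ref{thm:lc} and Proposition \ref{prop:near} are proved in the appendix.

\section{Proofs of Theorem \ref{thm:half} and Corollaries \ref{cor:gci}--\ref{cor:mix}}\label{sec:proof}
\subsection{Lemmas for Theorem \ref{thm:half}}

We minimize a smoothed overlap over convex sets and show that a minimizer is flat. Three ideas come from earlier work. \citet{sch98} minimized over rotations to prove (\ref{eq:gci}) for two centered ellipsoids. \citet{har99} used an Ornstein--Uhlenbeck semigroup weighted by the inverse of the matrix of the ellipsoid. \citet{hua26} combined minimization over convex sets with symmetrization to prove an Ehrhard-type inequality for Cauchy measures.

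We use the inequality of \citet{ehr83}: for convex sets $\C_0,\C_1$ of positive measure and $0<t<1$,
\begin{align}\label{eq:ehr}
\Phi^{-1}[\gamma\{(1-t)\C_0+t\C_1\}]\geq(1-t)\Phi^{-1}\{\gamma(\C_0)\}+t\,\Phi^{-1}\{\gamma(\C_1)\}.
\end{align}
Write points of $\R^{d+1}$ as $w=(x,z)$. Fix $p\in(0,1)$, $c_0\in\R$, $\epsilon>0$ and $B\succ0$, and define
\begin{align}\label{eq:g}
g(x,z)=\Phi\{c_0+\epsilon z-\tfrac12(x-x_0)^\T B(x-x_0)\},\qquad J(\C)=\int_\C g\,d\gamma.
\end{align}
For $\C\subset\R^{d+2}$, define $J(\C)$ in the same way, with $g$ ignoring the last coordinate.

\begin{lemma}\label{lem:exist}
There is a closed convex set $\C\subset\R^{d+1}$ with $\gamma(\C)=p$ such that
\begin{itemize}
\item[(i)] $J(\C)\leq J(\C')$ for every closed convex $\C'\subset\R^{d+2}$ with $\gamma(\C')=p$;
\item[(ii)] $(x,z)\in\C$ implies $(x,z')\in\C$ for all $z'\leq z$.
\end{itemize}
\end{lemma}
\begin{proof}
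Take a minimizing sequence of closed convex sets of measure $p$ in $\R^{d+2}$. They all meet a fixed ball, so along a subsequence their distance functions converge locally uniformly to that of a closed convex set $\C^*$. Their indicators then converge to that of $\C^*$ off the null set $\partial\C^*$. By dominated convergence, $\gamma(\C^*)=p$ and $\C^*$ is a minimizer.

For $x\in\R^d$, let $\C^*_x\subset\R^2$ be the section of $\C^*$ at $x$. The set $\{(x,z):\Phi(z)<\gamma(\C^*_x)\}$ is convex by (\ref{eq:ehr}) and has measure $p$. Let $\C$ be its closure, which satisfies (ii). Because $g(x,z)$ increases in $z$, among subsets of $\R^2$ of a given Gaussian measure the integral of $g(x,\cdot)$ is smallest on a halfplane $\{z\leq h\}$. Integrating over $x$ gives $J(\C)\leq J(\C^*)$.
\end{proof}

Let $\nu$ be the outer unit normal of $\C$, defined almost everywhere on $\partial\C$. Let $\sigma$ be surface measure on $\partial\C$ weighted by the standard Gaussian density.

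\begin{lemma}\label{lem:matrix}
The matrix $M=\int_{\partial\C}\nu\,(\nabla g)^\T d\sigma$ is symmetric and positive semidefinite.
\end{lemma}
\begin{proof}
If $V$ is a smooth vector field, and $V$ and its derivatives have polynomial growth, the divergence theorem gives
\begin{align}\label{eq:div}
\int_\C(\operatorname{div}V-w^\T V)\,d\gamma=\int_{\partial\C}\nu^\T V\,d\sigma.
\end{align}
Rotations preserve both convexity and $\gamma$. By Lemma \ref{lem:exist}(i), no rotation of $\C\times\R$ in $\R^{d+2}$ can therefore decrease $J$.

Let $S$ be a skew-symmetric matrix on $\R^{d+1}$. Differentiating $\int_\C g(e^{tS}w)\,d\gamma$ at $t=0$ gives $\int_\C(\nabla g)^\T Sw\,d\gamma=0$. The field $V=S\nabla g$ has zero divergence, so (\ref{eq:div}) turns this into $\int\nu^\T S\nabla g\,d\sigma=0$. As $S$ is arbitrary, $M$ is symmetric.

Now let $u\in\R^{d+1}$ be a unit vector, and rotate by an angle $t$ in the plane spanned by $u$ and the last coordinate axis of $\R^{d+2}$. The resulting value of $J$ is
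\begin{align*}
\int_\R\int_\C g\left[w+\{(\cos t-1)\,u^\T w+y\sin t\}u\right]d\gamma(w)\,d\gamma(y).
\end{align*}
Its second derivative at $t=0$ is $\int_\C(\partial_u^2g-u^\T w\,\partial_ug)\,d\gamma$, which must be nonnegative. By (\ref{eq:div}) with $V=u\,\partial_ug$, this integral equals $u^\T Mu$.
\end{proof}

\begin{lemma}\label{lem:flat}
The set $\C$ is a halfspace.
\end{lemma}
\begin{proof}
By (\ref{eq:g}), $\nabla g=\rho\cdot(-B(x-x_0),\,\epsilon)$ for a bounded positive function $\rho$. The measure $d\pi=\rho\,d\sigma$ has finite moments and the same null sets as surface measure. It is nonzero because $0<p<1$. Write $\nu=(\nu_x,\nu_z)$, and note that $\nu_z\geq0$ by Lemma \ref{lem:exist}(ii). Partition $M$ accordingly:
\begin{align*}
M=\begin{pmatrix}N&v\\v^\T&s\end{pmatrix},\qquad N=-\int\nu_x(x-x_0)^\T B\,d\pi,\qquad s=\epsilon\int\nu_z\,d\pi.
\end{align*}
The symmetry of $M$ gives two expressions for $v$, and the trace of $NB^{-1}$ can be read off directly:
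\begin{align}\label{eq:blocks}
v=\epsilon\int\nu_x\,d\pi=-B\int(x-x_0)\nu_z\,d\pi,\qquad \tr(NB^{-1})=-\int\nu_x^\T(x-x_0)\,d\pi.
\end{align}

Suppose that $s=0$. Then $\nu_z=0$ almost everywhere, and $v=0$ because $M\succeq0$. Hence $\int\nu\,d\pi=0$. For an interior point $w^\circ$ of $\C$, this gives the contradiction
\begin{align*}
0<\int\nu^\T(w-w^\circ)\,d\pi=\int\nu_x^\T(x-x_0)\,d\pi=-\tr(NB^{-1})\leq0.
\end{align*}

Thus $s>0$. Let $\bar w=(\bar x,\bar z)\in\C$ be the barycenter of the nonzero measure $d\pi'=\nu_z\,d\pi$. Then $\int\nu_z(z-\bar z)\,d\pi=0$, and $\bar x-x_0=-\epsilon B^{-1}v/s$ by (\ref{eq:blocks}). Therefore
\begin{align}
\int\nu^\T(w-\bar w)\,d\pi&=\int\nu_x^\T(x-x_0)\,d\pi-\epsilon^{-1}v^\T(\bar x-x_0)\nonumber\\
&=-\tr\{(N-vv^\T/s)B^{-1}\}\leq0,\label{eq:schur}
\end{align}
since the Schur complement $N-vv^\T/s$ is positive semidefinite.

On the other hand, convexity gives $\nu(w)^\T(w-w')\geq0$ for every $w'\in\C$. The left side of (\ref{eq:schur}) is the integral of this quantity with respect to $\pi$ in $w$ and the normalization of $\pi'$ in $w'$. It follows that, for almost every $w\in\partial\C$, the measure $\pi'$ is carried by the supporting hyperplane at $w$.

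Two distinct hyperplanes meet in a set of zero surface measure, so they cannot both carry $\pi'$. Hence almost all of $\partial\C$ lies in a single supporting hyperplane. Every nonempty relatively open subset of $\partial\C$ has positive surface measure, so all of $\partial\C$ lies in that hyperplane. Since $\C$ has nonempty interior, it is a halfspace.
\end{proof}

\subsection{Proof of Theorem \ref{thm:half} and relation to the general problem}
\begin{proof}
Let $g_k$ be the function (\ref{eq:g}) with $c_0=k^{1/2}$, $\epsilon=k^{-1/2}$ and $B=2k^{1/2}(A+I_d/k)$. The argument of $\Phi$ is then $k^{1/2}\{1-(x-x_0)^\T A(x-x_0)\}+o(1)$ pointwise. Hence $g_k$ converges in $L^1(\gamma)$ to the indicator of $\E\times\R$.

Apply Lemmas \ref{lem:exist} and \ref{lem:flat} with the competitor $\C'=\K\times\R^2$. They provide unit vectors $u_k\in\R^{d+1}$ such that
\begin{align*}
\int_{\K\times\R}g_k\,d\gamma\geq\int_{\{w:\,u_k^\T w\leq\Phi^{-1}(p)\}}g_k\,d\gamma.
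\end{align*}
Let $k\to\infty$ along a subsequence on which $u_k$ converges.
\end{proof}

\begin{remark}
Lemmas \ref{lem:exist} and \ref{lem:matrix} hold for any bounded smooth weight that increases in $z$ and has derivatives of polynomial growth. The ellipsoid enters only in Lemma \ref{lem:flat}, where the single matrix $B^{-1}$ converts the $x$-gradient of $g$ into a multiple of $x-x_0$. We have not found a substitute for this step for a general symmetric convex set.
\end{remark}

\subsection{Proof of Corollary \ref{cor:gci}}
\begin{proof}
The cases $p=0$ and $p=1$ are trivial, so let $b=\Phi^{-1}(p)\in\R$. By Theorem \ref{thm:half}, it is enough to bound the conditional probability of $\{u^\T\tilde Z\leq b\}$, where $\tilde Z=(Z,Z_0)$ and $u\in\R^{d+1}$ is a unit vector.

\medskip
\noindent\textit{Case 1: $p\geq1/2$.}
The Khatri--\v{S}id\'ak inequality is (\ref{eq:gci}) for a symmetric convex set and a symmetric slab. Together with the symmetry of $\E$, it gives
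\begin{align*}
\pr(u^\T\tilde Z\leq b\mid Z\in\E)=\tfrac12+\tfrac12\pr(|u^\T\tilde Z|\leq b\mid Z\in\E)\geq\tfrac12+\tfrac12(2p-1)=p.
\end{align*}
Equality holds for $\K=\{x:a^\T x\leq b\}$, with $a$ a unit vector, if $b=0$ or $Aa=0$.

\medskip
\noindent\textit{Case 2: $p<1/2$.}
Regard $e$ as a vector in $\R^{d+1}$. Let
\begin{align*}
\tilde g(w)=\Phi(k^{1/2}-\tfrac12w^\T\tilde Bw),\qquad\tilde B=2k^{1/2}\{\operatorname{diag}(A,0)+I_{d+1}/k\}.
\end{align*}
As $\tilde g$ tends in $L^1(\gamma)$ to the indicator of $\E\times\R$, it suffices to show for each $k$ that $u=e$ minimizes $\int_{\{u^\T w\leq b\}}\tilde g\,d\gamma$ over unit vectors.

Let $u$ be a minimizer and $P=\{w:u^\T w=b\}$. Write $\nabla\tilde g=-\rho\tilde Bw$ with $\rho>0$, and let $\bar w\in P$ be the barycenter of $\rho\,d\sigma$ on $P$. The first rotation argument in Lemma \ref{lem:matrix} shows that $u(\tilde B\bar w)^\T$ is symmetric, so $\tilde B\bar w$ is parallel to $u$. Hence $\rho(\bar w+y)$ is even in $y\in u^\perp$. With $a=bu-\bar w\in u^\perp$, the Gaussian density at $\bar w+y$ is proportional to $\exp(a^\T y-\|y\|^2/2)$. The definition of $\bar w$ therefore yields
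\begin{align*}
\int_{u^\perp}a^\T y\,\sinh(a^\T y)\,\rho(\bar w+y)\,e^{-\|y\|^2/2}\,dy=0,
\end{align*}
which forces $a=0$. Since $b\neq0$, $u$ is an eigenvector of $\tilde B$.

If its eigenvalue is the largest, then $u$ and $e$ give the same integral. Otherwise $u\perp e$. Exchanging the coordinates along $u$ and $e$ then maps $\{|u^\T w|\leq|b|<|e^\T w|\}$ onto $\{|e^\T w|\leq|b|<|u^\T w|\}$, preserves $\gamma$, and does not decrease $\tilde g$. So the integral of $\tilde g$ over $\{|e^\T w|>|b|\}$ is at most its integral over $\{|u^\T w|>|b|\}$. As $\tilde g$ is even, $e$ is a minimizer.

The bound is attained by $\K=\{x:e^\T x\leq b\}$. If $A\neq0$, then $\pr(Z\in\E\mid e^\T Z=t)$ is even, nonincreasing in $|t|$, positive near zero, and zero for large $|t|$. Its Gaussian average over $|t|>|b|$ is thus strictly less than its overall average, so the bound is strictly less than $p$.
\end{proof}

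\subsection{Proof of Corollary \ref{cor:mix}}
\begin{proof}
Suppose first that $p=\gamma(\K)\geq1/2$. For every centered ellipsoid, Corollary \ref{cor:gci} gives
\begin{align*}
\gamma(\K\cap\E)\geq p\,\gamma(\E),\qquad\gamma(\K\cap\E^c)\leq p\,\gamma(\E^c).
\end{align*}
Integrating against $\mu_1$ and $\mu_2$ yields $\pr(X\in\K)\geq p\geq\pr(Y\in\K)$.

It remains to rule out $p<1/2$. In that case $\K$, which is nonempty, has a closed Euclidean neighborhood $\K'$ with $\gamma(\K')=1/2$, and $\K'$ is convex. Since $g_Y>0$ almost everywhere, the first part gives $\pr(Y\in\K)<\pr(Y\in\K')\leq1/2$, contrary to assumption.
\end{proof}

\section{Illustration and conservative statistical inference}
\subsection{An illustration with a slab}

Let $d\geq2$ and $\E=\{x:|x_1|\leq1\}$. By Corollary \ref{cor:gci}, the smallest value of $\pr(Z\in\K\mid Z\in\E)$ over closed convex sets of probability $p$ is
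\begin{align*}
\max\left\{0,\frac{p-\Phi(-1)}{1-2\Phi(-1)}\right\}\quad(p<1/2),\qquad\qquad p\quad(p\geq1/2).
\end{align*}
Below $1/2$, the least favorable set is a halfspace whose boundary is parallel to the slab. Above $1/2$, it is a halfspace whose boundary is perpendicular to the slab.

\subsection{Conservative one-sided inference after rerandomization}

Rerandomization discards treatment assignments until a vector of covariate imbalances meets a balance criterion, usually a bound on a Mahalanobis distance \citep{mor12}. The limit law of the difference in means is then a Gaussian vector conditioned on a correlated Gaussian vector lying in an ellipsoid \citep{li18}. This law is not Gaussian in general, so (\ref{eq:fog}) alone does not cover it. The next result shows that an analysis which ignores the rerandomization, and also overestimates the covariance, remains valid for one-sided tests.

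\begin{proposition}
Let $(U,V)$ be jointly Gaussian with mean zero, let $A\succeq0$, and let $X$ have the law of $U$ given $V^\T AV\leq1$. Let $Y\sim\mathcal{N}_d(0,\Sigma_Y)$ with $\Sigma_Y\succeq\operatorname{var}(U)$. Let $f$ be continuous and quasiconvex, and suppose that $\pr\{f(Y)\geq t\}\leq\alpha<1/2$. If $n^{1/2}(\hat\theta-\theta_0)$ converges in distribution to $X$ and $\hat t$ converges in probability to $t$, then
\begin{align*}
\limsup_{n\to\infty}\,\pr[f\{n^{1/2}(\hat\theta-\theta_0)\}\geq\hat t\,]\leq\alpha.
\end{align*}
\end{proposition}
\begin{proof}
The closed convex sets $\K_k=\{f\leq t-1/k\}$ increase to $\{f<t\}$, so $\pr(Y\in\K_k)\geq1/2$ for large $k$. Corollary 2.2 of \citet{fog26}, the form of (\ref{eq:fog}) for centered Gaussian vectors with ordered and possibly singular covariances, gives $\pr(U\in\K_k)\geq\pr(Y\in\K_k)$. Writing $(U,V)$ as a linear image of a standard Gaussian vector, Corollary \ref{cor:gci} gives $\pr(X\in\K_k)\geq\pr(U\in\K_k)$. Hence $\pr\{f(X)\geq t\}\leq\alpha$, and the Portmanteau theorem finishes the proof.
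\end{proof}

For an arbitrary symmetric convex balance criterion, Proposition \ref{prop:near} can be used in place of Corollary \ref{cor:gci}. It bounds the asymptotic size by about $0.057$ when $\alpha=0.05$ and by about $0.0104$ when $\alpha=0.01$. Applying Royen's inequality to $\K\cap(-\K)$ gives only $2\alpha$.

\appendix
\section{Proof of Theorem \ref{thm:lc}}

The subgaussian comparison theorem provides a universal $c_1$ such that $E\{\varphi(X/c_1)\}\leq E\{\varphi(Z)\}$ for every convex $\varphi$ with $E\{\varphi(Z)\}<\infty$. It was deduced by \citet{van25} from work of \citet{liu25} and extends a theorem of \citet{tal87}; see \citet{son26} for a short proof. Replacing $X$ by $X/c_1$, we assume that this inequality holds with $c_1=1$.

We also use the Gaussian isoperimetric inequality: the Euclidean $t$-neighborhood of a set of measure $\Phi(b)$ has measure at least $\Phi(b+t)$. Boundaries of convex sets are null for both $X$ and $Z$, and we ignore them.

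Let $G(t)=\pr(|X_1|\leq t)$. Marginals of even log-concave functions are even and log-concave \citep{pre73}, so $G$ is concave and $-\log(1-G)$ is convex on $[0,\infty)$. Since $E|X_1|\leq E|Z_1|<1$, we have $G(2)\geq1/2$, and hence
\begin{align}\label{eq:G}
G(t)\geq\min(1/2,\,t/4).
\end{align}

\begin{lemma}\label{lem:slab}
There is a universal $\lambda\geq1$ such that, for every convex $\D$ with $\gamma(\D)\geq3/4$ and every $t\in(0,\infty]$,
\begin{align*}
\pr(|X_1|\leq t,\ X\notin\lambda\D)\leq G(t)\,\gamma(\D^c)^2/16.
\end{align*}
\end{lemma}
\begin{proof}
We may assume that $\gamma(\D)=\Phi(b)<1$, where $b\geq\Phi^{-1}(3/4)>1/2$. By separation, $\D$ contains the open centered ball of radius $b$. Isoperimetry then gives $\gamma(y\D)\geq\Phi(yb)$ for $y\geq1$. Let $F$ be the gauge of $\D$. For $s\geq2$,
\begin{align*}
\pr\{F(X)>2s\}\leq\frac1sE\{F(Z)-s\}_+\leq\frac1s\int_s^\infty\Phi(-yb)\,dy\leq\tfrac12e^{-s^2b^2/2}.
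\end{align*}
So the symmetric convex set $\D'=2s\{\D\cap(-\D)\}$ satisfies $\pr(X\notin\D')\leq\eta^2$, where $\eta=e^{-s^2b^2/4}$.

Choose $t^*$ with $G(t^*)=\eta$. If $t\geq t^*$, then $\pr(X\notin\D'\mid|X_1|\leq t)\leq\eta$. Now let $t<t^*$. The function $t\mapsto\pr(X\in\D',|X_1|\leq t)$ is concave by Pr\'ekopa's theorem, and $-\log(1-G)$ is convex. Both vanish at zero, so
\begin{align*}
\pr(X\in\D',|X_1|\leq t)\geq\frac{t}{t^*}(\eta-\eta^2),\qquad G(t)\leq-\frac{t}{t^*}\log(1-\eta)\leq\frac{t}{t^*}\frac{\eta}{1-\eta}.
\end{align*}
The ratio of the two probabilities is at least $(1-\eta)^2$. Thus, for every $t$,
\begin{align*}
\pr(X\notin2s\D\mid|X_1|\leq t)\leq2e^{-s^2b^2/4}.
\end{align*}
For a sufficiently large universal $s$, this is at most $\Phi(-b)^2/16$ for all $b>1/2$. Take $\lambda=2s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lc}]
Set $c=18\lambda$, and let $p=\gamma(\K)\in[1/2,1)$. Then $0\in\K$. Let $r$ be the distance from the origin to $\K^c$. The hypotheses on $X$ are invariant under rotation, so we may assume that $re_1\in\K\subset\{x_1\leq r\}$, where $e_1$ is the first coordinate vector. It follows that
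\begin{align}\label{eq:r}
p\leq\Phi(r)\leq\tfrac12+0.4r,\qquad\gamma(\{x_1\leq0\}\setminus\K)\leq\Phi(r)-p\leq0.4r.
\end{align}
If $r=0$, then $\K=\{x_1\leq0\}$ and the result follows from the symmetry of $X$.

\medskip
\noindent\textit{Case 1: $r\geq1/8$.}
The set $7\K=\K+6\K$ contains the $3/4$-neighborhood of $\K$, so $\gamma(7\K)\geq\max(p,3/4)$. Lemma \ref{lem:slab} with $t=\infty$ gives $\pr(X\notin c\K)\leq\pr(X\notin7\lambda\K)\leq1-p$.

\medskip
\noindent\textit{Case 2: $0<r<1/8$.}
Let $\K^\pm=\K\pm[0,\infty)e_1$, so that $\K=\K^+\cap\K^-$. The set $\K^+$ contains $\K\cap\{x_1\leq0\}$ and its reflection in $\{x_1=0\}$. By (\ref{eq:r}), $\gamma(\K^+)\geq1-0.8r$, so Lemma \ref{lem:slab} gives
\begin{align}\label{eq:plus}
\pr(X\notin c\K^+)\leq r/16.
\end{align}

Let $t_j=2^{j+3}r$, and let $\ell\geq0$ be the largest index with $t_\ell\leq1$. Then $2^{-\ell}<16r$. For $0\leq j\leq\ell$, define
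\begin{align*}
\D_j=\{x\in\R^d:(-t_j,x_2,\ldots,x_d)\in\K^-\},
\end{align*}
a convex cylinder containing the origin. The set $\{-t_j\leq x_1\leq0\}\setminus\D_j$ is disjoint from $\K$. Since $\Phi(t_j)-1/2\geq0.34\,t_j$, (\ref{eq:r}) yields
\begin{align*}
\gamma(\D_j^c)\leq2r/t_j=2^{-j-2}.
\end{align*}

By definition, $\K^-$ contains $\D_j\cap\{x_1\leq-t_j\}$. Taking convex combinations of $re_1$ and points of $\K^-$ with $x_1=-t_0=-8r$, with weights $17/18$ and $1/18$, shows that $\K^-$ also contains $(\D_0/18)\cap\{x_1\leq r/2\}$.

Put $a=cr/2$, and consider $x\notin c\K^-$ with $x_1\leq a$. Let $j$ be the largest index in $\{1,\ldots,\ell\}$ with $x_1\leq-ct_j$, or $j=0$ if there is none. The two inclusions show that $x\notin\lambda\D_j$. Moreover, $|x_1|\leq ct_{j+1}$ unless $j=\ell$. Concavity of $G$ gives $G(ct_{j+1})\leq2^{j+5}G(a)$, so by Lemma \ref{lem:slab},
\begin{align}\label{eq:minus}
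\pr(X_1\leq a,\ X\notin c\K^-)\leq\sum_{j<\ell}2^{j+5}G(a)\frac{4^{-j}}{256}+\frac{4^{-\ell}}{256}\leq\frac{G(a)}4+\frac r{16}.
\end{align}

By symmetry $\pr(X_1\leq a)=\{1+G(a)\}/2$, and $G(a)\geq9r/4$ by (\ref{eq:G}). Combining these facts with (\ref{eq:r}), (\ref{eq:plus}) and (\ref{eq:minus}),
\begin{align*}
\pr(X\in c\K)\geq\frac12+\frac{G(a)}4-\frac r8\geq\frac12+\frac{7r}{16}\geq p.
\end{align*}
\end{proof}

\section{Proof of Proposition \ref{prop:near}}
\begin{proof}
Each of $\K$, $\L$ and $\K\cap\L$ has the origin in its interior. For any convex set $\D$ with this property, the minimum
\begin{align*}
m(\D)=\min_v\int_\D e^{v^\T x}\,d\gamma
\end{align*}
is attained. At the minimizing $v$, the probability measure proportional to $\mathbf{1}_\D(x)e^{v^\T x}\,d\gamma$ has mean zero. Let $f_n$ be the density of $n^{-1/2}$ times the sum of $n$ independent draws from this measure.

Let $\gamma_H$ be the standard Gaussian measure on the subspace $H=\{(x_1,\ldots,x_n)\in(\R^d)^n:\sum_ix_i=0\}$. The product of the exponential factors equals one on $H$, so
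\begin{align*}
\gamma_H(\D^n\cap H)=(2\pi)^{d/2}f_n(0)\,m(\D)^n.
\end{align*}
By the local central limit theorem, $f_n(0)$ has a finite positive limit.

The convex set $\D^n\cap H$ is invariant under permutations of $x_1,\ldots,x_n$, so its $\gamma_H$-barycenter is the origin. \citet[Theorem 1.1]{nak25} prove (\ref{eq:gci}) for convex sets with a common Gaussian barycenter. Apply this in $H$ to $\K^n\cap H$ and $\L^n\cap H$, take $n$th roots, and let $n\to\infty$. We obtain $m(\K\cap\L)\geq m(\K)m(\L)$.

Now $m(\K\cap\L)\leq\gamma(\K\cap\L)$, and $m(\L)=\gamma(\L)$ by symmetry. Finally, the Neyman--Pearson lemma gives
\begin{align*}
\int_\K e^{v^\T x}\,d\gamma=e^{\|v\|^2/2}\gamma(\K-v)\geq e^{\|v\|^2/2}\,\Phi\{\Phi^{-1}(p)-\|v\|\},
\end{align*}
which bounds $m(\K)$ from below as required.
\end{proof}

\begin{thebibliography}{99}
\bibitem[Anderson(1955)]{and55} Anderson, T.~W. (1955). The integral of a symmetric unimodal function over a symmetric convex set and some probability inequalities. \emph{Proc. Amer. Math. Soc.}, 6:170--176.
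\bibitem[Cordero-Erausquin(2002)]{cor02} Cordero-Erausquin, D. (2002). Some applications of mass transport to Gaussian-type inequalities. \emph{Arch. Ration. Mech. Anal.}, 161:257--269.
\bibitem[Ehrhard(1983)]{ehr83} Ehrhard, A. (1983). Sym\'etrisation dans l'espace de Gauss. \emph{Math. Scand.}, 53:281--301.
\bibitem[Fogarty(2026)]{fog26} Fogarty, C.~B. (2026). Gaussian comparison above the median. arXiv:2607.06874.
\bibitem[Harg\'e(1999)]{har99} Harg\'e, G. (1999). A particular case of correlation inequality for the Gaussian measure. \emph{Ann. Probab.}, 27:1939--1951.
\bibitem[Huang et~al.(2026)]{hua26} Huang, Y., Tang, S., and Wang, S. (2026). From Cauchy to Gaussian: sharp lower deviations and Ehrhard-type inequality. arXiv:2610.14880.
\bibitem[Khatri(1967)]{kha67} Khatri, C.~G. (1967). On certain inequalities for normal distributions and their applications to simultaneous confidence bounds. \emph{Ann. Math. Statist.}, 38:1853--1867.
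\bibitem[Li et~al.(2018)]{li18} Li, X., Ding, P., and Rubin, D.~B. (2018). Asymptotic theory of rerandomization in treatment--control experiments. \emph{Proc. Natl. Acad. Sci. USA}, 115:9157--9162.
\bibitem[Lim and Luo(2010)]{lim10} Lim, A.~P.~C. and Luo, D. (2010). A note on Gaussian correlation inequalities for nonsymmetric sets. arXiv:1011.4166.
\bibitem[Liu(2025)]{liu25} Liu, J. (2025). Simple and sharp generalization bounds via lifting. arXiv:2508.18682.
\bibitem[Milman et~al.(2026)]{mil26} Milman, E., Nakamura, S., and Tsuji, H. (2026). Gaussian inequalities with different covariance matrices: the heterovariant Gaussian Brunn--Minkowski inequality. arXiv:2610.13596.
\bibitem[Morgan and Rubin(2012)]{mor12} Morgan, K.~L. and Rubin, D.~B. (2012). Rerandomization to improve covariate balance in experiments. \emph{Ann. Statist.}, 40:1263--1282.
\bibitem[Nakamura and Tsuji(2025)]{nak25} Nakamura, S. and Tsuji, H. (2025). The Gaussian correlation inequality for centered convex sets and the case of equality. arXiv:2504.04337.
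\bibitem[Pr\'ekopa(1973)]{pre73} Pr\'ekopa, A. (1973). On logarithmic concave measures and functions. \emph{Acta Sci. Math. (Szeged)}, 34:335--343.
\bibitem[Royen(2014)]{roy14} Royen, T. (2014). A simple proof of the Gaussian correlation conjecture extended to some multivariate gamma distributions. \emph{Far East J. Theor. Stat.}, 48:139--145.
\bibitem[Schechtman et~al.(1998)]{sch98} Schechtman, G., Schlumprecht, T., and Zinn, J. (1998). On the Gaussian measure of the intersection. \emph{Ann. Probab.}, 26:346--357.
\bibitem[\v{S}id\'ak(1967)]{sid67} \v{S}id\'ak, Z. (1967). Rectangular confidence regions for the means of multivariate normal distributions. \emph{J. Amer. Statist. Assoc.}, 62:626--633.
\bibitem[Song and Talagrand(2026)]{son26} Song, A. and Talagrand, M. (2026). A very short proof of the subgaussian convex-order comparison theorem. arXiv:2610.07876.
\bibitem[Szarek and Werner(1999)]{sza99} Szarek, S.~J. and Werner, E. (1999). A nonsymmetric correlation inequality for Gaussian measure. \emph{J. Multivariate Anal.}, 68:193--211.
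\bibitem[Talagrand(1987)]{tal87} Talagrand, M. (1987). Regularity of Gaussian processes. \emph{Acta Math.}, 159:99--149.
\bibitem[van Handel(2025)]{van25} van Handel, R. (2025). On the subgaussian comparison theorem. Preprint.
\end{thebibliography}
\end{document}
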